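\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\title{Knotted string-like singularities in flat spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Krasnikov showed that a string-like singularity of a flat spacetime can be a
loop, obtained by cutting space along a disc and regluing it with a rotation.
We determine which knots can replace the circle and which isometries can
replace the rotation. Let $L\subset\R^3$ be any link and $g$ any
orientation-preserving Euclidean isometry with $g^2\neq\id$. We construct a
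flat, static, inextendible spacetime of topology $\R\times(\R^3-L)$ which is
exactly Minkowskian outside a world tube and has a string-like singularity
along $L$ with holonomy $g$. The link needs no symmetry, and no wormholes or
additional asymptotic regions appear. For knots the condition on $g$ is sharp:
among singularities with a tubular neighbourhood and cyclic holonomy, a
half-turn occurs only for the unknot and the identity does not occur at all.
Taking $g$ to be a translation gives closed dislocations with an arbitrary
non-zero Burgers vector.
\end{abstract}

\section{Introduction}
Slit the Euclidean space $\E^3$ along a round disc of radius $a$, turn one
bank through an angle $\phi_0$ about the axis of the disc, glue the banks
together again, and multiply the result by the time axis. Near the missing rim
of the disc the metric is
\begin{equation}\label{eq:loop}
\begin{gathered}
\rmd s^2=-\rmd t^2+\Big(1-\frac ra\cos\theta\Big)^2\rmd l^2+\rmd r^2
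 +r^2\rmd\theta^2,\\
0<r<a,\qquad (l,\theta)\sim(l+2\pi a,\theta)\sim(l+a\phi_0,\theta+2\pi).
\end{gathered}
\end{equation}
This is the loop singularity of Krasnikov \cite{K}. The spacetime is flat and
static, its spatial sections are $\R^3$ with an unknotted circle removed, and
outside a world tube it coincides with the Minkowski space. One would like to
know which knots and links can take the place of the circle, and which
isometries can take the place of the rotation. The question comes up in three
settings.

\emph{Relativity.} The classical quasiregular singularities of flat spacetime
\cite{ES,GL,Tod} are planes. Krasnikov's loops and spirals showed that
curved ones exist too, but, as he later noted \cite{K2}, a list of examples is
almost all that is available. Closed singularities of arbitrary shape are known
as branch loci \cite{K} and as rims of ring wormholes \cite{Vis,GV,FLM}. These
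constructions add a second asymptotic region or a handle to the space. The
recipe that leads to \eqref{eq:loop} adds neither, but it needs a spanning
surface invariant under the gluing isometry, and so applies only to symmetric
curves.

\emph{Solid state physics.} The same recipe is the Volterra process for a
stress-free medium, see \cite{PS}. No compact surface is invariant under a
translation or a screw motion. This suggests that a defect with a non-zero
Burgers vector cannot be closed if the space around it is to be flat. We shall
see that it can.

\emph{Topology.} Flat metrics with branching are pulled back by branched
coverings. In two dimensions their possible holonomies are known
\cite{GKM,LF}. In three dimensions there are strong existence theorems for
branched coverings \cite{BE}; the ramification set can be made to bound a disc
\cite{HMT}, and it obeys a parity condition \cite{SS}. Our problem requires
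prescribing at once the ramification set, the holonomy, and the number of
asymptotic regions.

The aim of this paper is to answer the question above. \emph{Every link occurs,
with every orientation-preserving isometry other than the identity and the
half-turns. For knots, the identity never occurs and a half-turn occurs only
for the unknot.} The precise statement is theorem~\ref{main}.

The starting point is an observation about \eqref{eq:loop}. If
$\phi_0=2\pi p/m$, the identifications include
$(l,\theta)\sim(l,\theta+2\pi m)$. So the loop is a branching singularity in
disguise: the curves that shrink to a point as $r\to0$ are not the meridians of
the missing circle. Accordingly, we fill in a link complement along suitable
curves, which in general are not meridians, and present the resulting manifold,
minus one point, as a covering ramified exactly along the cores of the filling.
The tools are prepared in section~\ref{sec:gen} and the theorem is proved in
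section~\ref{sec:knots}.

\section{General consideration}\label{sec:gen}
\subsection{String spaces}
Continuing a Euclidean chart along a loop in a flat oriented 3-manifold $M$
gives an isometry of $\E^3$, the \emph{holonomy} of the loop. It includes the
translational part, and defines a homomorphism of $\pi_1(M)$ up to conjugation.

Let $\gamma(l)$, $l\in\R$, be a smooth unit speed curve in $\E^3$ with a
parallel orthonormal normal frame $n_1,n_2$, and let
$\gamma''=\kappa_1n_1+\kappa_2n_2$. The map
\[
\Phi(l,r,\theta)=\gamma(l)+r(n_1\cos\theta+n_2\sin\theta),\qquad\theta\in\R,
\]
pulls the Euclidean metric back to
\begin{equation}\label{eq:tube}
\rmd s^2=(1-r\kappa_1\cos\theta-r\kappa_2\sin\theta)^2\rmd l^2+\rmd r^2
+r^2\rmd\theta^2 .
\end{equation}

\begin{dfn}
A \emph{tube} is the quotient of a region $0<r\le\epsilon$, in which
\eqref{eq:tube} is non-degenerate, by a lattice $\Lambda\cong\Z^2$ of
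translations of the $(l,\theta)$-plane preserving \eqref{eq:tube}. The tube is
\emph{$k$-fold branching} if $(0,2\pi k)$ is a primitive vector of $\Lambda$,
where $k$ is a positive integer, and \emph{removable} if this is so with $k=1$.
A \emph{string space} is a connected oriented flat 3-manifold which consists of
a compact part, the exterior of a ball in $\E^3$, and a finite non-zero number
of non-removable tubes.
\end{dfn}
If $(\sigma,\vartheta)\in\Lambda$ has holonomy $h$, then
\begin{equation}\label{eq:hol}
h\Phi(l,r,\theta)=\Phi(l+\sigma,r,\theta+\vartheta),\qquad
h\gamma(l)=\gamma(l+\sigma).
\end{equation}
The spatial sections of the loop spacetime are string spaces. To any string
space $M$ corresponds the spacetime $\R\times M$ with the metric
$-\rmd t^2+\rmd s^2$. It is flat, static, stably causal, and Minkowskian
outside a world tube.

Recall the terminology of \cite{K}. A singularity is \emph{absolutely mild} if
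the spacetime has a finite open covering by sets $U_i$ each of which extends to
a non-singular spacetime. It is \emph{string-like} if, in addition, every
incomplete geodesic has a final segment in one $U_i$, and the endpoints that
these segments acquire in the extensions are represented by a surface of
co-dimension two. The following is proved in appendix~\ref{A:mild}.

\begin{prop}\label{mild}
If all tubes of a string space $M$ are branching and their curves $\gamma$ are
real-analytic, then $\R\times M$ is inextendible and its singularity is
string-like.
\end{prop}

\begin{thm}\label{main}
\textup{(a)} Let $L\subset\R^3$ be a link with meridians $\mu_1,\dots,\mu_n$,
$n\ge1$. Let $g$ be an orientation-preserving isometry of $\E^3$ with
$g^2\ne\id$, and let $g_1,\dots,g_n$ be powers of $g$ which together generate
$\langle g\rangle$. Then there is a string space $M$, diffeomorphic to
$\R^3-L$, with holonomy group $\langle g\rangle$ and with holonomy $g_j$ along
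$\mu_j$. The spacetime $\R\times M$ is inextendible and its singularity is
string-like.

\textup{(b)} If a string space diffeomorphic to the complement of a knot
$K\subset\R^3$ has holonomy group $\langle g\rangle$ with $g^2=\id$, then $g$
is a half-turn and $K$ is trivial.
\end{thm}
The case allowed by (b) is realized by \eqref{eq:loop} with $\phi_0=\pi$. So
the theorem lists all the possible pairs consisting of a knot and a cyclic
holonomy group.

\subsection{Branched coverings and their surgery}
Let $\Gamma$ be either the group of rotations about the $z$-axis through
multiples of $2\pi/m$, $m\ge3$, or the group of integer translations along that
axis. Put $O=\E^3/\Gamma$ and let $\varpi\colon\E^3\to O$ be the projection. In
the first case let $A\subset O$ be the image of the axis; then $A\cup\infty$ is
an unknot in the 3-sphere $O\cup\infty$. In the second case put
$A=\varnothing$. All 3-manifolds are oriented, the maps between them preserve
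orientation, and everything is tame. Arcs are taken in general position, so
they are embedded and avoid the other one-dimensional objects except where
stated.

\begin{dfn}
Let $N$ be a closed connected 3-manifold, $P\subset N$ a non-empty finite set,
and $k=2$ or $3$. A map $f\colon N-P\to O$ is a \emph{$k$-covering} if
\begin{enumerate}
\item[(i)] each point of $P$ has a punctured neighbourhood, called an
\emph{end}, identified with the exterior of a ball in $\E^3$ so that $f=\varpi$
there;
\item[(ii)] $f$ is a covering, possibly infinite-sheeted, over the complement
of $A$ and of a finite graph $B\subset O-A$, and near $f^{-1}(A)$ it is
equivalent to $\varpi$ near the axis;
\item[(iii)] $f$ is a branched covering over $B$. The set $R\subset f^{-1}(B)$
where $f$ is not locally injective is mapped homeomorphically onto $B$, and
along the edges of $R$ the map has the form $(w,t)\mapsto(w^k,t)$,
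$w\in\mathbb{C}$.
\end{enumerate}
\end{dfn}
We call $R$ the \emph{ramification set}; if it has no vertices it is a link.
The map $f$ lifts to an equivariant map $\tilde f\colon\tilde N\to\E^3$ of a
regular covering $\tilde N$ of $N-P$, and so defines the holonomy
$\chi\colon\pi_1(N)\to\Gamma$. \emph{We always assume that $\chi$ is onto, and
we use $k=3$ only when $\Gamma$ is infinite.}

Suppose there is only one end and $R$ is a link. After a small isotopy $B$ is
real-analytic. Pulling back the metric of $O$ then makes $N-P-R$ a string space
with holonomy $\chi$ and with $k$-fold branching tubes. By (ii) the metric is
smooth over $A$. Proposition~\ref{mild} applies to this space.

Let $Z\subset O-A$ be a ball and let a component $\tilde Z$ of $f^{-1}(Z)$ be a
ball too. We may replace $f$ on $\tilde Z$ by another branched covering of $Z$
by a ball with the same boundary values. Such a \emph{local change} does not
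affect $N$, the ends, or $\chi$.

A \emph{lasso} is a loop which runs from a base point along a tail to an edge
of $B$, circles the edge once, and returns along the tail. Its monodromy is a
$k$-cycle of the sheets.

\begin{lem}\label{lasso}
The graph $B$ is non-empty, and every $k$-cycle of the sheets is the monodromy
of a lasso.
\end{lem}
\begin{proof}
Since $\chi$ is onto, $\tilde N$ is connected. The branched covering $\tilde f$
has the same sheets as $f$, and $\pi_1(\E^3-\varpi^{-1}B)$ is generated by
lassos. Hence the monodromies of lassos generate a transitive group. A
transitive group generated by transpositions contains all finitely supported
permutations, and one generated by 3-cycles contains all the even ones. In both
cases the group acts transitively on $k$-cycles by conjugation (for $k=3$ there
are infinitely many sheets). A conjugate of a lasso is again a lasso.
\end{proof}

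\begin{lem}\label{arc}
Let $c\subset N-P$ be an arc meeting $R$ only at its two endpoints $p\ne q$.
After an isotopy of $c$ in the complement of $R$, the map $f$ embeds $c$, the
image misses $A$ and meets $B$ only at its endpoints, and no other lift of
$f(c)$ joins $p$ to $q$. If $Z$ is a regular neighbourhood of $f(c)$, the
component $\tilde Z\supset c$ of $f^{-1}(Z)$ is then a ball, and the other
components are unramified.
\end{lem}
\begin{proof}
General position gives everything except the condition on the other lifts.
Label the sheets over $f(c)$ so that $c$ lies in sheet $0$. Let $I_p$ and $I_q$
be the finite sets of sheets that come together at $p$ and at $q$. We need
$I_p\cap I_q=\{0\}$.

Insert into $f(c)$ a lasso whose monodromy fixes $0$. Its lift to sheet $0$
circles an unramified curve, so it bounds a thin disc disjoint from $R$. Thus
$c$ changes by an isotopy, whereas $I_p$ is moved relative to $I_q$ by the
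monodromy. By lemma~\ref{lasso} finitely many such insertions make $I_p-\{0\}$
disjoint from $I_q$. For $k=2$, where we only use links, one insertion suffices
because there are at least three sheets.

The component of $f^{-1}(f(c))$ containing $c$ is now a tree, and $\tilde Z$ is
its regular neighbourhood.
\end{proof}

The next lemma lets us prescribe the ramification set. For $k=2$ the local
change used in it is the Montesinos move \cite{Pier}, viewed in the covering
space.

\begin{lem}\label{band}
Let the ramification set $R$ of a $k$-covering be a link, and let
$R'\subset N-P$ be a non-empty link homologous to $R$ modulo $2$. Then there is
a $k$-covering of $N$ with the same ends and holonomy whose ramification set is
isotopic to $R'$.
\end{lem}
\begin{proof}
Make $R'$ disjoint from $R$. Together they bound a compact connected surface,
possibly non-orientable. As both links are non-empty, the surface is obtained
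from a collar of $R$ by adding bands only. So $R'$ arises from $R$ by band
surgeries and isotopies, and it is enough to realize one band surgery.

Consider the polynomials
\[
Q_t(w)=\int_0^w(u^2-e^{2\pi it})^{k-1}\rmd u,\qquad 0\le t\le1,
\]
and put $Q_t=Q_0=Q_1$ for the other $t$. Their degree is $2k-1$. The critical
points $\pm e^{\pi it}$ have local degree $k$, and the two critical values are
distinct. The difference $Q_t-Q_0$ has degree at most $2k-3$, so it can be cut
off at large $|w|$ without creating critical points. After that the maps
$(w,t)\mapsto(Q_0(w),t)$ and $(w,t)\mapsto(Q_t(w),t)$ agree outside a compact
set, and passing from the first to the second is a local change. It gives the
two ramification lines $w=\pm1$ a half-twist about each other. This is the
surgery along the band obtained from the flat band $[-1,1]\times[0,1]$ by half
a twist about its core.

Now let a band $b$ be attached to $R$. Let $b'$ be the band with the same core
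that differs from $b$ by the opposite half-twist. Apply lemma~\ref{arc} to the
core and make $b'$ narrow, so that $f$ embeds it. Over $Z$ we then have two
parallel branch arcs joined by the band $f(b')$, and their monodromies are
$k$-cycles with exactly one common sheet. All such pairs of cycles are
conjugate. Hence $\tilde Z\to Z$ is equivalent to $Q_0\times\id$, with $b'$
corresponding to the flat band. The local change above performs the surgery
along $b$.
\end{proof}

Let $V_\chi$ be the flat $\R^3$-bundle over $N$ defined by the linear part of
$\chi$. The following is a version of the parity condition of \cite{SS}.

\begin{lem}\label{parity}
If the ramification set of a $2$-covering is a link, its class modulo $2$ is
Poincar\'e dual to $w_2(V_\chi)$.
\end{lem}
\begin{proof}
The differential of $\tilde f$ identifies $TN$ with $V_\chi$ outside $P\cup R$.
Along a small circle around $R$ this identification makes one full turn, which
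is the non-trivial element of $\pi_1(SO(3))$. So on a closed surface transverse
to $R$ the numbers $w_2(V_\chi)$ and $w_2(TN)$ differ by the number of
intersections with $R$. Finally, $w_2(TN)=0$ for an oriented 3-manifold.
\end{proof}

\subsection{Coverings with one end}
We use the theorem of Berstein and Edmonds \cite[\S6]{BE}: \emph{if $W$ is a
compact connected oriented 3-manifold with connected boundary, every simple
branched covering $\partial W\to S^2$ of degree at least $3$ extends to a simple
branched covering of the 3-ball.} Here ``simple'' means that the branch set is
a submanifold and its meridians act by transpositions.

We also use a standard fact. A primitive class $\omega\in H^1(X;\Z)$ of a
compact connected 3-manifold is dual to a connected non-separating surface $F$.
If $\omega|_{\partial X}$ is represented by a fibration over the circle,
$\partial F$ can be taken to be a fibre. To see this, take a dual surface with
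that boundary and with the fewest components. Two components whose positive (or
negative) sides face the same complementary region could be joined by a tube.
So the dual graph is an oriented cycle, and its length divides $\omega$.

\begin{lem}\label{start}
For every $N$ and every surjection $\chi\colon\pi_1(N)\to\Gamma$ there is a
$2$-covering with one end and holonomy $\chi$ whose ramification set is a link.
\end{lem}
\begin{proof}
\emph{Rotations.} The class $\chi\in H^1(N;\Z_m)$ is dual to an integer 2-chain
whose boundary is $m$ times a 1-cycle. Adding $m$ times another chain, we make
this cycle a knot $A'$. Intersection with the chain defines a class
$\omega\in H^1(N-A';\Z)$ which reduces to $\chi$ and equals $m$ on a meridian
of $A'$. It is primitive because $\chi$ is onto.

Write $O\cup\infty=U\cup(D^2\times S^1)$, where $U$ is a tubular neighbourhood
of $A\cup\infty$. Map a tubular neighbourhood $U'$ of $A'$ onto $U$ by an
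$m$-fold cyclic covering branched along the core, chosen so that the resulting
map $\partial U'\to S^1$ represents $\omega$. Let $F\subset N-\mathrm{int}\,U'$
be a connected non-separating surface dual to $\omega$ and bounded by a fibre
of this map.

The covering $\partial F\to\partial D^2$ extends to a simple branched covering
$F\to D^2$ of degree $m$. Indeed, write its monodromy as a shortest product of
transpositions and append pairs of equal transpositions, first to make the
covering connected and then to raise its genus to that of $F$. Now cut
$N-\mathrm{int}\,U'$ along $F$ and $D^2\times S^1$ along $D^2$. We get a
connected manifold $W$ whose connected boundary covers the boundary of a ball
simply with degree $m$. Extend this covering over $W$, and let $P$ be the
preimage of $\infty$. The holonomy is $\omega$ modulo $m$.

\emph{Translations.} Let $F\subset N$ be a connected non-separating surface
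dual to $\chi\in H^1(N;\Z)$. Let $F^\circ$ be $F$ minus two open discs, and let
$\varphi\colon F^\circ\to D^2$ be a double branched covering that is one-to-one
on each boundary circle. Fix a small $\epsilon>0$ and put
\[
Y=\big(\E^3-\mathrm{int}(D^2\times[\epsilon,3-\epsilon])\big)\cup
\big(F^\circ\times[-\epsilon,\epsilon]\big),
\]
where a point $(x,z)$ with $x$ in the $i$-th boundary circle, $i=1,2$, is glued
to $(\varphi(x),i+z)$. Map $Y$ to $O$ by $\varpi$ on the first piece and by
$\varpi(\varphi(x),z)$ on the second. Then $\partial Y$ is connected, and it
covers the boundary of the ball $Z=\varpi(D^2\times[\epsilon,1-\epsilon])$
simply with degree $3$.

The first piece of $Y$ together with $\infty$ is a ball. It follows that
$Y\cup\infty$ is $F\times[-\epsilon,\epsilon]$ with a 1-handle joining its two
sides. Since $F$ does not separate, $Y\cup\infty$ embeds in $N$ as a
neighbourhood of $F$ and of an arc, with connected complement $W$. Extend the
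map to $W\to Z$. A loop in $N$ can be pushed off the first piece of $Y$, and
then its holonomy is its intersection number with $F$.
\end{proof}

\section{Knotted singularities}\label{sec:knots}
Let $X$ be the exterior of $L$ in $S^3$, and let $T_j$ be its boundary tori,
with meridians $\mu_j$ and preferred longitudes $\lambda_j$. The data of
theorem~\ref{main}(a) define a surjection
$\chi\colon H_1(X)\to\langle g\rangle$. Choose primitive classes
$\alpha_j\in H_1(T_j)$ in its kernel, and attach solid tori to $X$ so that the
$\alpha_j$ bound discs. We get a closed manifold $N$ to which $\chi$ extends.
If $K_j$ are the cores of the solid tori, then
\[
N-\textstyle\bigcup_jK_j-\{\text{point}\}\cong\R^3-L .
\]
When $\langle g\rangle$ is one of the groups $\Gamma$, it therefore suffices to
find a $k$-covering with one end, holonomy $\chi$, and ramification set
isotopic to $\bigcup K_j$.

\subsection{Rotations of finite order}
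Let $g$ have order $m\ge3$, so that $\langle g\rangle=\Gamma\cong\Z_m$ after a
conjugation. By lemmas~\ref{band}, \ref{parity} and~\ref{start}, we only need
to choose the $\alpha_j$ so that $w_2(V_\chi)$ is dual to $\sum[K_j]$.

Lift $\chi$ to a homomorphism $\omega\colon H_1(X)\to\Z$. For
$\alpha=a\mu_j+b\lambda_j$ in the kernel of $\chi$ put
\[
c(\alpha)=\omega(\alpha)/m,\qquad s(\alpha)=ab\bmod2 .
\]
Represent $\omega$ by a function $u\colon X\to\R/\Z$. Rotating the standard
frame about the axis through $2\pi u/m$ trivializes $V_\chi$ over $X$. Along
$\alpha_j$ this frame makes $c(\alpha_j)$ full turns, so $w_2(V_\chi)$ is dual
to $\sum c(\alpha_j)[K_j]$.

The spin structure of $S^3$ defines on $H_1(T_j;\Z_2)$ a quadratic form
vanishing on $\mu_j$ and $\lambda_j$, that is, the form $s$. It extends over
the $j$-th solid torus of $N$ exactly when $s(\alpha_j)=0$. Hence
$\sum s(\alpha_j)[K_j]$ is dual to $w_2(TN)=0$. So it suffices to make
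$c(\alpha_j)+s(\alpha_j)$ odd for every $j$.

Choose a basis $e_1,e_2$ of $H_1(T_j)$ with $\omega(e_1)=0$ and
$\omega(e_2)=t\ge0$. Put $d=m/\gcd(m,t)$ and $t'=t/\gcd(m,t)$.
\begin{itemize}
\item If $d$ is even, then $t'$ is odd. The classes $e_1$ and $e_1+de_2$ have
the same $s$, and their values of $c$ are $0$ and $t'$. One of them will do.
\item If $d$ is odd, the primitive classes $e_1$, $e_1+de_2$, $2e_1+de_2$
represent the three non-zero classes modulo $2$. Their values of $s$ add up to
$1$, and their values of $c$ to $2t'$. Again one of them will do.
\end{itemize}
This proves theorem~\ref{main}(a) for $g$ of finite order, with 2-fold
branching tubes.

\subsection{Translations}
Let $\Gamma$ be the group of translations. Now $\alpha_j$ is in general forced
on us, and 2-coverings do not suffice. For a knot, $\alpha_1=\lambda_1$ and
$[K_1]\ne0$ in $H_1(N;\Z_2)$, whereas $V_\chi$ is trivial. We use 3-coverings,
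for which there is no parity obstruction.

\begin{lem}\label{triple}
For every $N$, every surjection $\chi\colon\pi_1(N)\to\Z$, and every
$\xi\in H_1(N;\Z_2)$, there is a $3$-covering with one end and holonomy $\chi$
whose ramification set is a link in the class $\xi$.
\end{lem}
\begin{proof}
\emph{Step 1: raising the local degree.} Take the 2-covering $f$ of
lemma~\ref{start}. By lemma~\ref{parity} its ramification link $R$ bounds a
compact surface $\Sigma\subset N-P$. We take $\Sigma$ radial near $R$, so that
$f|_\Sigma$ is locally injective. Triangulate $\Sigma$ so finely that $f$
embeds each triangle, and pass to the barycentric subdivision. The number of
triangles is then even, and the 1-skeleton $G$ has vertices of valence three
(the midpoints of the old boundary edges). By general position we may assume
that $f$ is injective on $G$.

For each triangle $\tau$ in turn, take a new copy of $\E^3$, mapped to $O$ by
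$\varpi$. Slit it along one lift of $f(\tau)$, slit $N$ along $\tau$, and glue
the banks crosswise. This is the branching surgery of \cite{K}, known for
surfaces as bubbling \cite{GKM}. It is a connected sum with the sphere
$\E^3\cup\infty$. So it preserves $N$ and $\chi$, adds one end, and raises the
local degree along $\partial\tau$ by one.

An edge in $R$ had local degree $2$ and lies in one triangle. Any other edge of
$G$ had local degree $1$ and lies in two. We have therefore obtained a
3-covering with ramification set $G$ and an odd number of ends.

\emph{Step 2: removing the additional ends.} Appendix~\ref{A:ends} shows how to
remove two ends while keeping $N$, $\chi$, and the vertices of the ramification
set. Repeat this until one end is left.

\emph{Step 3: removing the vertices.} The number of vertices of odd valence is
even and positive. Let $Z$ be a small ball around the image of an even vertex,
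or the ball given by lemma~\ref{arc} for an arc joining two odd vertices. In
either case the ramified component $\tilde Z$ is a ball. Its boundary covers
$\partial Z$ with an even number $2j$ of branch points, each with a 3-cycle as
monodromy. By the Riemann--Hurwitz formula the degree is $2j+1$.

The space of such coverings of a sphere by a sphere is connected. This is a
theorem of Fried, and the case $e_i=3$ of \cite[Theorem 1.2]{LO}. So any two of
them differ by homeomorphisms of the source and the target. One of them is the
boundary of $Q\times\id\colon D^2\times[0,1]\to D^2\times[0,1]$, where $Q$ is
the covering of a disc by a disc with $j$ branch points and monodromies
\[
(1\,2\,3),\ (3\,4\,5),\ \dots,\ (2j-1\;\;2j\;\;2j+1).
\]
Hence a local change replaces the ramification set in $\tilde Z$ by $j$
disjoint arcs.

Remove in this way all the vertices except two odd ones, and join these two by
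an arc $c$. The ramification set together with $c$ is a cycle modulo $2$. As
$c$ may be taken in any homotopy class, we can give this cycle the class $\xi$.
The last local change takes place in a ball containing $c$, so the resulting
link has the same class.
\end{proof}

Apply lemma~\ref{triple} with $\xi=\sum[K_j]$, and then lemma~\ref{band}. This
proves theorem~\ref{main}(a) for the unit translation, with 3-fold branching
tubes.

\subsection{Arbitrary isometries of infinite order}
The space just built can be transplanted. Let $g$ have infinite order. There is
an injective regular analytic curve $\eta\colon\R\to\E^3$ with
$\eta(z+1)=g\eta(z)$, carrying an analytic orthonormal normal frame
$\nu_1,\nu_2$ with the same equivariance:
\begin{itemize}
\item If $g$ is a translation or a screw motion, take an invariant line with a
uniformly rotating frame.
\item If $g$ is a rotation through $\phi_0\notin2\pi\mathbb{Q}$, take the curve
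with cylindrical coordinates $(2+\cos2\pi z,\ \phi_0z,\ \sin2\pi z)$. It lies
on a torus; let $\nu_1$ be normal to that torus.
\end{itemize}
We orient the frame so that $(\nu_1,\nu_2,\eta')$ is positive.

Identify $\langle g\rangle$ with $\Z$ and let $f$ be the 3-covering of the
preceding subsection, with $B$ analytic. Choose a cylinder
$\beta=D_\varrho\times[-\varrho,\varrho]$, where $D_\varrho$ is the disc of
radius $\varrho$, so large that the end contains the exterior of $\beta$
together with a collar, and $f$ maps the rest $N_c$ of $N$ into
$\varpi(D_\varrho\times\R)$. For small $\delta>0$ the map
\[
\Psi(x_1,x_2,z)=\eta(z)+\delta\big(x_1\nu_1(z)+x_2\nu_2(z)\big)
\]
is an analytic local diffeomorphism of $D_\varrho\times\R$ into $\E^3$ and is
injective on $\beta$. It satisfies $\Psi(x,z+1)=g\Psi(x,z)$.

Pull the Euclidean metric back by $\Psi\circ\tilde f$. By equivariance the
result descends to a flat metric on $N_c-R$ with the required holonomy and with
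analytic 3-fold branching tubes. A collar of $\partial N_c$ is isometric to an
inner collar of the boundary of $\Psi(\beta)$, so we can glue on
$\E^3-\mathrm{int}\,\Psi(\beta)$. Together with $\infty$ this set is a ball,
and the topology is unchanged. In view of proposition~\ref{mild},
theorem~\ref{main}(a) is now proved in all cases.

\begin{exa}
Let $L$ be a knot and $g$ the translation by a vector $\mathbf b\ne0$. The
curve $\gamma$ is infinite and periodic, like the spirals of \cite{K}, although
the string is closed. One advances along $\gamma$ by following the meridian of
the knot, and circles $\gamma$ three times by following the longitude. Every
loop that links the string has length at least $|\mathbf b|$.

In \cite{K} a singularity is called a \emph{dislocation} if the infimum
$\Delta$ of the lengths of non-contractible loops through a point stays
positive as the point approaches the singularity. If $L$ is the unknot, every
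non-contractible loop links it. Then $\Delta\ge|\mathbf b|$, and we have a
closed dislocation in this strict sense. The loop \eqref{eq:loop} is not one.
Its lattice contains vectors $(\sigma,\vartheta)$ with $\vartheta\ne0$ and
$|\sigma|$ arbitrarily small, and they give non-contractible loops of length at
most $2|\sigma|+r|\vartheta|$.
\end{exa}

\subsection{The identity and the half-turn}
We prove theorem~\ref{main}(b). Let $M\cong\R^3-K$ be a string space with
holonomy group $\langle g\rangle$, $g^2=\id$. The lattice $\Lambda$ of its tube
is the first homology of the boundary of the knot exterior $X$. The holonomy is
$g$ along the meridian $\mu$ and is trivial along the longitude $\lambda$.

\emph{The tube is branching.} The vectors of $\Lambda$ with trivial holonomy
form a sublattice of finite index. By \eqref{eq:hol} their first components are
periods of $\gamma$. So $\gamma$ is closed, the projection of $\Lambda$ to the
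$l$-axis is discrete, and $\Lambda$ contains a primitive vector
$\alpha=(0,\vartheta)$ with $\vartheta>0$. The holonomy of $\alpha$ fixes
$\gamma$ pointwise. A closed regular curve does not lie on a line, so this
holonomy is trivial and $\vartheta=2\pi k$. The tube is not removable, hence
$k\ge2$.

Add to $M$ the core $R$ of the tube and the point $\infty$. This gives the
closed manifold $N$ obtained by filling $X$ along $\alpha$. Let $\tilde N$ be
the holonomy covering of $N-\infty$. The developing map
$\tilde f\colon\tilde N\to\E^3$ is proper, and its local degree is $k$ over $R$
and $1$ elsewhere. A distant point has exactly one preimage in each end of
$\tilde N$, so the degree of $\tilde f$ is the order of $g$. This is at least
$k$. Therefore $g$ is a half-turn and $k=2$.

\emph{The knot has period two.} A point of $\tilde N$ over $R$ is the only
preimage of its image. It cannot be mapped to the axis of $g$, since the deck
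transformation would then fix it. Consequently $\tilde f$ descends to a double
covering
\[
f\colon N\to\E^3/\langle g\rangle\cup\infty=S^3
\]
branched along two disjoint knots: the unknot $A$ formed by the axis and
$\infty$, and $B=f(R)$. Let $\iota$ be the covering involution. On $X$ its
fixed set is the circle $A'=f^{-1}(A)$, and on $\partial X$ it is the
translation by $\alpha/2$.

Write $\alpha=a\mu+b\lambda$. The holonomy of $\alpha$ is trivial, so $a$ is
even and $b$ is odd. Thus $\iota|_{\partial X}$ is the translation by
$\lambda/2$, which extends to a free involution of the solid torus around $K$.
We obtain an involution of $S^3$ that preserves $K$ and has fixed set $A'$. By
Waldhausen's theorem \cite{Wal} it is conjugate to a rotation. The quotient is
$S^3$, and the image $\bar A$ of $A'$ is unknotted. Let $\bar K$ be the image
of $K$. As $K$ is connected, the linking number of $\bar K$ and $\bar A$ is
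odd.

\emph{The knot is trivial.} The manifold $X/\iota$ is the exterior both of
$\bar K$ and of $B$, and the two meridians have different slopes because
$b\ne0$. So a non-trivial surgery on $\bar K$ yields $S^3$. By the theorem of
Gordon and Luecke \cite{GoLu}, $\bar K$ is unknotted. The surgery is then a
non-zero number of full twists along a disc spanning $\bar K$, and it turns the
unknot $\bar A$ into the unknot $A$.

Now use the theorem of Mathieu \cite{Mat} and Kouno, Motegi and Shibuya
\cite[Theorem 4.2]{KMS}: \emph{if a non-zero number of twists along a disc
takes an unknot to an unknot, then either the unknot can be isotoped in the
complement of the rim to meet the disc at most once, or it is a
$(2,\pm1)$-cable of a meridian of the rim.} In the second case the linking
number is $\pm2$. Ours is odd, so $\bar A$ meets the disc once and, being
unknotted, forms the Hopf link with $\bar K$. The preimage $K$ of $\bar K$ is
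therefore trivial. Theorem~\ref{main} is proved.

\begin{rem}
Part (b) concerns string spaces with cyclic holonomy. The definition of
\cite{K} also admits ``mixed'' singularities, which have no tubular
neighbourhood. We claim nothing about those, or about non-abelian holonomy. Nor
do we address whether the singularities of part (a) can be smoothed out by
realistic matter.
\end{rem}

\appendix
\section{Appendix}\label{A:mild}
Here we prove proposition~\ref{mild}. Adding the cores of the tubes makes $M$ a
complete metric space. So a geodesic of $\R\times M$ is incomplete only if it
runs into the world sheet of a core.

\emph{The singularity is string-like.} Each point of a core has a neighbourhood
that is a $k$-fold cyclic covering, branched along $\gamma$, of a box
\[
|x-x(z)|<\delta,\qquad|y-y(z)|<\delta,\qquad|z|<\delta .
\]
Here $x,y,z$ are suitable Cartesian coordinates, and $\gamma$ is the graph of
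the analytic functions $x(z)$, $y(z)$. Consider the four parts of the box in
which $x-x(z)$, or $y-y(z)$, is positive, or negative. They are simply
connected and cover the complement of $\gamma$ in the box. So each component of
their preimages is isometric to an open subset of $\E^3$. By compactness, $M$
is covered by finitely many such components, finitely many small balls, and the
exterior region. Their products with $\R$ are the sets $U_i$, and each of them
extends to the Minkowski space.

Along a geodesic ending at $\R\times\gamma$, the functions $x-x(z)$ and
$y-y(z)$ are analytic in the affine parameter, up to and including the
endpoint. They do not both vanish identically. One of them therefore has a
constant sign near the endpoint, and a final segment of the geodesic lies in
one $U_i$. The endpoints fill pieces of the two-dimensional surfaces
$\R\times\gamma$, which thus represent the singularity.

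\emph{The spacetime is inextendible.} Suppose $\R\times M$ is a proper open
subset of a connected smooth Lorentzian manifold $\mathcal M$. Take a convex
normal neighbourhood of a boundary point $q$, and a point $p\in\R\times M$ in
it. The world sheets develop onto countably many cylinders $\R\times\gamma$,
whose tangent planes sweep out a set of measure zero. Choose $p$ so that its
developed image is outside this set.

The geodesic from $p$ to $q$ first leaves $\R\times M$ by hitting a world
sheet, and by the choice of $p$ it is not tangent to the sheet. Normalize its
initial velocity $v$ so that this happens at parameter $1$. Choose $v'$ so that
the plane spanned by $v$ and $v'$ is transverse to the sheet. Near the point of
impact this plane lifts to a two-dimensional cone which winds $k\ge2$ times
around its apex.

Fix a small $\delta>0$. For small $\epsilon\ne0$ the geodesic with initial
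velocity $v+\epsilon v'$ stays in $\R\times M$ up to parameter $1+\delta$. It
passes the apex on one side or the other according to the sign of $\epsilon$.
As $\epsilon\to\pm0$, its endpoint tends to a point of the cone at the angle
$\pm\pi$ from the incoming ray. These two points of $\R\times M$ are distinct,
since $k\ge2$. In $\mathcal M$, however, both limits are
$\exp_p((1+\delta)v)$. This is a contradiction.

\section{Appendix}\label{A:ends}
Let $\Gamma$ be the group of translations and let $f$ be a 3-covering of $N$
with at least three ends $\mathcal E_0,\mathcal E_1,\mathcal E_2$. We construct
a 3-covering of $N$ with two ends fewer, the same holonomy, and the same
vertices. The idea is to attach the interior sides of $\mathcal E_1$ and
$\mathcal E_2$ to two distant holes in $\mathcal E_0$, and then to cancel the
two resulting handles. Denote the unit vertical vector by $e$.

\emph{Two arcs.} Choose points $y,y'\in\E^3$ of height $0$ on opposite sides of
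the axis. Take them so far away that the outward horizontal rays from them, and
all vertical translates of these rays, lie in the three ends. By
lemma~\ref{lasso} there are disjoint arcs $c'$, $c''$ in $O$, running from
interior points of edges of $B$ to $\varpi(y)$ and $\varpi(y')$, with the
following property. The three lifts of $c'$ that issue from $R$ end at the
copies of $y$ in $\mathcal E_0,\mathcal E_1,\mathcal E_2$. Those of $c''$ end
at the points $y'-e$, $y'$, $y'+e$ of $\mathcal E_0$.

Take $\beta=D_\varrho\times[-\varrho,\varrho]$ so large that the interior of
$\varpi(\beta)$ contains $B$, $c'$, $c''$, and in each of the three ends the
closed exterior of $\beta$ is defined and misses these six lifts. Let $S_i$ be
the copy of $\partial\beta$ in $\mathcal E_i$. Prolong $c'$ and $c''$ along the
outward rays until they leave $\varpi(\beta)$.

Now push the edge of $B$ along $c''$ to its end. This is a local change,
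supported near the three lifts of $c''$ and hence away from $S_1$ and $S_2$.
After it, $O-\varpi(\beta)$ contains an arc of $B$ whose monodromy cyclically
permutes three consecutive sheets of $\mathcal E_0$.

\emph{Two handles.} Fix an integer $h>2\varrho$. For $i=1,2$, delete the
exterior of $S_i$ from $\mathcal E_i$, delete the interior of $\beta+ihe$ from
$\mathcal E_0$, and glue $S_i$ to the boundary of this hole by the translation.
We get a 3-covering, with two ends fewer, of a new manifold $N'$. The three
lifts of $c'$ now end in the sheets $0$, $h$, $2h$ of $\mathcal E_0$. The first
of them misses $S_1$ and $S_2$. The second crosses $S_1$ once and misses $S_2$,
and the third crosses $S_2$ once and misses $S_1$.

A vertical loop in $O-\varpi(\beta)$ shifts the sheets of $\mathcal E_0$ by
one. So there are lassos in $O-\varpi(\beta)$ realizing all 3-cycles of
consecutive sheets. These generate all finitely supported even permutations of
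the sheets of $\mathcal E_0$. Hence some lasso in $O-\varpi(\beta)$ cyclically
permutes the sheets $0$, $h$, $2h$. Append its tail to $c'$. The lifts of the
tail miss $S_1$ and $S_2$, which lie over $\varpi(\beta)$. We obtain an arc $c$
having three lifts $c_0,c_1,c_2$ with the same two endpoints. For $i=1,2$ the
sphere $S_i$ is crossed once by $c_i$ and misses the other two lifts.

\emph{Cancellation.} Let $Z=D^2\times[0,1]$ be a regular neighbourhood of $c$.
It meets $B$ in two short arcs, one with both ends on the bottom disc and the
other with both ends on the top disc. Let $H$ be the component of the preimage
of $Z$ that contains the $c_i$. Over the side of $Z$ the covering $H\to Z$ is
trivial. Over the bottom disc, and over the top one, it has three sheets and
two branch points with mutually inverse monodromies, so it is a pair of pants
$\Pi$. Thus $\partial H\to\partial Z$ is also the boundary of the product
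covering $\Pi\times[0,1]\to Z$. The three boundary circles of $\Pi$ are
meridians of $c_0,c_1,c_2$. Replace $H$ by $\Pi\times[0,1]$. The result is a
3-covering of a manifold $N''$, with the same vertices as before.

It remains to identify $N''$. Let $N_0$ be the complement in $N'$ of a regular
neighbourhood of $H\cup S_1\cup S_2$. This is also a subset of $N$. There its
complement is a regular neighbourhood of a tree, formed by $c_0$ and the four
halves of $c_1$ and $c_2$, with the four deleted balls attached at its leaves.
So $N_0$ is $N$ minus a ball.

In $N''$ the complement of $N_0$ is $\Pi\times[0,1]$ with two 2-handles, the
thickened discs $S_i-H$, attached along two of the three boundary circles of
$\Pi$. This is a ball too. Hence $N''\cong N$. The holonomy is determined by
the map on $N_0$, and so it has not changed.

\end{document}
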